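# Dispersion and scattering for the Klein–Gordon equation with the Fubini–Study connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leifer proposed a nonlinear Klein–Gordon equation built from the connection of projective Hilbert space. He left open whether the curvature produces localized "droplets" and how it changes wave dispersion. I put the connection directly into the acceleration of the field and answer both questions for the resulting equation, with no smallness assumption. Every finite-energy solution disperses. Every charged solution with compactly supported data converges in energy norm to a linear wave, whose mass term is either a shifted constant or a periodic Lamé function. The dispersion law and the outgoing spectra are explicit in the initial data.

## 1. Introduction

Weinberg's nonlinear quantum mechanics [1] met Gisin's objection that it permits superluminal signals [2]. The nonlinear gauge transformations of Doebner and Goldin [3] give equations that escape this objection because they are linear in other variables. Leifer [4] sought a nonlinearity in the geometry of the state space itself. From the Fubini–Study connection he obtained a generalized Klein–Gordon equation that becomes linear when the curvature radius $R$ tends to infinity. He suggested that it may have droplet solutions and that the curvature should affect dispersion, but analysed neither question.

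The equation of [4] is not suited to this analysis. Its Lagrangian, formula (3.11) there, is the free one evaluated at $\Psi+\Delta\Psi$, where $\Delta\Psi$ is a function of $\Psi$ and of an auxiliary parameter. Wherever that substitution is invertible, the solutions are free waves in other variables.

I keep the same ingredients: the projective space of field amplitudes, its local coordinates $\Pi$, its connection and the Klein–Gordon operator. I replace the acceleration by the covariant acceleration. For $\Pi(t)\in L^2(\mathbb R^3)$ and $m>0$ this gives

$$\ddot\Pi-\frac{2\langle\Pi,\dot\Pi\rangle}{R^2+\|\Pi\|^2}\,\dot\Pi-\Delta\Pi+m^2\Pi=0. \tag{1.1}$$

The result is the following. **Every finite-energy solution exists for all time in the projective space and disperses, so there are no droplets. If the data have compact support and nonzero charge, the solution converges in energy norm to a linear wave with a constant or a Lamé mass term. One conserved analytic function selects the regime and gives the dispersion law.** The precise statements are A–D below.

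In homogeneous coordinates (1.1) is a complex Neumann system with infinitely many modes. The integrals of the Neumann system and its link to Schrödinger operators are classical [5, 6]. Relaxation and persistent oscillations in related spherical and large-$N$ models have been studied by numerical and non-rigorous analytic methods [7–9]. The idea that isolated zeros of a conserved function select the regime comes from BCS dynamics [10]. For the related Kirchhoff–Pohozaev equation, recent work gives existence and equicontinuity [11] and a Lax pair [12].

What is added here is a proof of large-data dispersion and of scattering in norm, including the oscillating regime. I know of no published result of either kind for this system.

## 2. Hidden symmetry of the motion in CP(∞)

The state space is the projective space of $\mathbb C\oplus L^2(\mathbb R^3)$, where the first summand is the vacuum. Scalar products are antilinear in the first argument. The Fubini–Study connection is

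$$\Gamma^i_{kl}=-\frac{\delta^i_k\bar\Pi^l+\delta^i_l\bar\Pi^k}{R^2+\|\Pi\|^2}. \tag{2.1}$$

(Formula (2.15) of [4] is printed with an extra factor 2.) The nonlinear term in (1.1) is $\Gamma(\dot\Pi,\dot\Pi)$. Rescaling $\Pi$, I set $R=1$ until the end of Section 5.

Put $\Psi=(u,\psi)=u\,(1,\Pi)$, and fix $u$ up to a constant phase by

$$\|\Psi\|=1,\qquad\langle\Psi,\dot\Psi\rangle=0. \tag{2.2}$$

Then $\dot u/u=-\langle\Pi,\dot\Pi\rangle/(1+\|\Pi\|^2)$. With $A=0\oplus(m^2-\Delta)$, equation (1.1) says that $\ddot\Psi+A\Psi=(\ddot u/u)\Psi$. Taking the scalar product with $\Psi$ gives

$$\ddot\Psi+A\Psi=q(t)\Psi,\qquad q=\langle\Psi,A\Psi\rangle-\|\dot\Psi\|^2. \tag{2.3}$$

Conversely, (2.2) and (2.3) give (1.1) for $\Pi=\psi/u$ wherever $u\ne0$. The effective squared mass of the field is $m^2-q(t)$.

The energy space for $(\Psi,\dot\Psi)$ is $(\mathbb C\oplus H^1)\times(\mathbb C\oplus L^2)$. Define the energy and the charge by

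$$\mathcal E=\|\dot\Psi\|^2+\langle\Psi,A\Psi\rangle,\qquad Q=\operatorname{Im}(\bar u\dot u).$$

**A. Finite-energy data satisfying (2.2) have a unique global solution of (2.3). The constraints, $\mathcal E$ and $Q$ are conserved. If $Q\neq0$, then $|u|\ge|Q|/\sqrt{\mathcal E}$, so the solution never leaves the chart of (1.1).**

Indeed, the nonlinearity is a polynomial map of the energy space, which gives local existence and uniqueness. The function $y=\|\Psi\|^2-1$ solves $\ddot y=2qy$ with zero data, so it vanishes. Since $q$ is real, $\operatorname{Im}\langle\Psi,\dot\Psi\rangle$ and $Q$ are constant. Also $\dot{\mathcal E}=q\dot y=0$. Hence the solution is global and $|q|\le\mathcal E$. Finally, $|Q|\le|u||\dot u|\le|u|\sqrt{\mathcal E}$. ∎

*The conserved function.* Write $(u_1,\psi_1)=\Psi$ and $(u_2,\psi_2)=\dot\Psi$. Use the unitary Fourier transform and put $\lambda=m^2+k^2$. Define

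$$\rho_{ij}(\lambda,t)=\frac{\pi k}{2}\int_{S^2}\operatorname{Re}\big(\hat\psi_i\overline{\hat\psi_j}\big)(k\theta)\,d\theta,\qquad J(\lambda)=\frac{\pi k}{2}\int_{S^2}\operatorname{Im}\big(\hat\psi_1\overline{\hat\psi_2}\big)(k\theta)\,d\theta,$$

and set $\rho=0$ for $\lambda<m^2$. Let $N_{ij}=\operatorname{Re}(u_i\bar u_j)$. The density $J$ is conserved, and

$$\rho\ge0,\qquad\det\rho\ge J^2,\qquad\int J\,d\lambda=\pi Q,\qquad\det N=Q^2.$$

Introduce

$$M(z,t)=\begin{pmatrix}a&b\\ b&c\end{pmatrix}=-\begin{pmatrix}0&0\\0&1\end{pmatrix}-\frac{N}{z}+\frac1\pi\int_{m^2}^\infty\frac{\rho(\lambda,t)}{\lambda-z}\,d\lambda. \tag{2.4}$$

Thus $a=\langle\Psi,(A-z)^{-1}\Psi\rangle$ and $c+1=\langle\dot\Psi,(A-z)^{-1}\dot\Psi\rangle$. Equations (2.2) and (2.3) give

$$\dot a=2b,\qquad\dot b=c+(q-z)a,\qquad\dot c=2(q-z)b.$$

Let $U(z,t)$ be the transfer matrix from time $0$ to time $t$ of $-\ddot y+qy=zy$. It acts on $(y,\dot y)^T$ and has determinant one. Then

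$$M(z,t)=UM(z,0)U^T,\qquad\rho(\lambda,t)=U\rho(\lambda,0)U^T. \tag{2.5}$$

Consequently the function

$$D(z)=b^2-ac$$

does not depend on time.

It controls the high frequencies. Put $h=\langle\Psi,A(A-z)^{-1}\Psi\rangle$ and $\gamma=c+1$. Then

$$-zD=(1-h)(1-\gamma)-zb^2. \tag{2.6}$$

Let $e_t$ be the spectral distribution of the energy with respect to $A$. At $z=-\Lambda<0$, (2.6) gives

$$\int\frac{\lambda\,de_t}{\lambda+\Lambda}=\mathcal E-\Lambda(h+\gamma)=\mathcal E-\Lambda\big(1-\Lambda D(-\Lambda)\big)-\Lambda h\gamma-\Lambda^2b^2.$$

The terms $\Lambda h\gamma$ and $\Lambda^2b^2$ are nonnegative. At $t=0$ both tend to zero as $\Lambda\to\infty$, since $\Lambda b=-\operatorname{Re}\langle A(A+\Lambda)^{-1}\Psi,\dot\Psi\rangle$. The left side at $t=0$ tends to zero as well. Therefore

$$\sup_t e_t([\Lambda,\infty))\to0\qquad(\Lambda\to\infty). \tag{2.7}$$

The low-frequency part of the solution is Lipschitz in time. So $(\Psi,\dot\Psi)$ is uniformly continuous in the energy norm, and $q$ is uniformly continuous.

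*The associated Schrödinger operator.* Let $L=-d^2/dt^2+q(t)$ on the line. I use its standard Weyl theory [13]. For $\operatorname{Im}z>0$, let $f_\pm$ be the solutions that decay at $\pm\infty$, and put $w_\pm=\dot f_\pm/f_\pm$. Then $w_+$ and $-w_-$ are Herglotz functions. They satisfy $w_\pm=\mp\sqrt{-z}+o(1)$ as $z\to-\infty$, uniformly in $t$. The Weyl matrix is

$$G=\frac1{w_--w_+}\begin{pmatrix}1&\frac12(w_++w_-)\\ \frac12(w_++w_-)&w_+w_-\end{pmatrix},\qquad\det G=-\tfrac14.$$

It is the matrix Herglotz function of the spectral measure of $L$, and it evolves by the rule (2.5).

By (2.5), the quantity $a\dot f_\pm^2-2bf_\pm\dot f_\pm+cf_\pm^2$ is constant in $t$. It tends to zero at $\pm\infty$, because $M(z,\cdot)$ is bounded. So $w_\pm$ are the two roots of $aw^2-2bw+c=0$. This means

$$M=2d\,G,\qquad w_\pm=\frac{b\mp d}{a},\qquad d^2=D, \tag{2.8}$$

where $d(z)$ is analytic and independent of $t$. Values at real $\lambda$ will always mean boundary values from above, which exist almost everywhere.

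For $\operatorname{Im}w>0$ and a real matrix $X\ge0$, put

$$F_w=\frac1{\operatorname{Im}w}\begin{pmatrix}1&\operatorname{Re}w\\ \operatorname{Re}w&|w|^2\end{pmatrix},\qquad\Phi(w;X)=\operatorname{tr}(F_w^{-1}X)=\frac{X_{11}|w|^2-2X_{12}\operatorname{Re}w+X_{22}}{\operatorname{Im}w}.$$

If a real unimodular matrix $U$ acts on the slope $w=\dot y/y$ and sends $X$ to $UXU^T$, then $\Phi$ is unchanged.

The quadratic equation for $w_+$ gives $a|w_+|^2-2b\operatorname{Re}w_++c=2id\operatorname{Im}w_+$. Take imaginary parts, and repeat the computation with $(G,\frac12)$ in place of $(M,d)$. Wherever $\operatorname{Im}w_+>0$, this yields

$$\Phi(w_+;\rho)=2\operatorname{Re}d,\qquad\Phi(w_+;\operatorname{Im}G)=1. \tag{2.9}$$

I also need

$$|a|^2\operatorname{Im}w_+\,|\operatorname{Im}w_-|=\Theta(\lambda):=(\operatorname{Im}d)^2+\det\rho=\tfrac12(|D|-\operatorname{Re}D)+\det\rho. \tag{2.10}$$

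To check it, note that $|a|^2$ times the left side equals $(\operatorname{Im}\bar ad)^2-(\operatorname{Im}\bar ab)^2$. Apply the identity

$$(\operatorname{Im}\bar ax)^2=|a|^2(\operatorname{Im}x)^2-\operatorname{Im}a\,\operatorname{Im}(\bar ax^2)$$

with $x=d$ and $x=b$, and use $b^2-d^2=ac$. Like $D$, the function $\Theta$ is determined by the initial data.

## 3. Break-down of droplets

**B. For every finite-energy solution and every $2<r<6$, one has $\|\psi(t)\|_{L^r}\to0$ as $t\to\pm\infty$.**

So no part of the field stays concentrated, whether at rest, moving or pulsating. If $Q\ne0$, the same decay holds for $\Pi$, by A.

The first step is to show that, at $t=0$ and for almost every $\lambda$,

$$\ker\operatorname{Im}G\subset\ker\rho. \tag{3.1}$$

Suppose $\operatorname{Im}G=0$. Then $\rho=2(\operatorname{Im}d)\,G$. Since $G$ is real and indefinite while $\rho\ge0$, this forces $\rho=0$.

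Suppose $\operatorname{Im}G$ has rank one. Choose a real orthonormal basis $\xi,\eta$ with $\xi$ in its kernel. Then $0=\operatorname{Im}\det G=G_{\xi\xi}\operatorname{Im}G_{\eta\eta}$, so $G_{\xi\xi}=0$. Hence $M_{\xi\xi}=0$ and $\rho\xi=0$. This proves (3.1).

For $\varphi\in L^2$, solving (2.3) mode by mode gives

$$\langle\varphi,\psi(t)\rangle=\frac1\pi\int\big(U(\lambda,t)g(\lambda)\big)_1\,d\lambda,\qquad g_i=\frac{\pi k}2\int_{S^2}\bar{\hat\varphi}\,\hat\psi_i(0)\,d\theta.$$

If $\rho\xi=0$ with $\xi$ real, then $\xi_1\hat\psi_1+\xi_2\hat\psi_2$ vanishes on the corresponding sphere, so $\xi^Tg=0$. By (3.1), $g=(\operatorname{Im}G)v$ for a measurable $v(\lambda)\in\mathbb C^2$.

Cut $\varphi$ off spectrally to the set where $\lambda\le n$ and $v^*(\operatorname{Im}G)v\le n$. These cutoffs converge to $\varphi$ in $L^2$. For each of them, the integral above is the eigenfunction expansion for $L$ of a vector that is square integrable with respect to the spectral measure. It is therefore an $L^2$ function of $t$. It is also Lipschitz, so it tends to zero. Since $\|\psi\|\le1$, it follows that $\psi(t)\rightharpoonup0$.

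This convergence is uniform over the translates $\varphi_y=\varphi(\cdot-y)$. For bounded $y$ that follows from compactness. For large $y$, let $P$ be the projection that acts on each sphere $|\mathbf k|=k$ as the projection onto the span of $\hat\psi_1(0)$ and $\hat\psi_2(0)$. Then $P\psi(t)=\psi(t)$ for all $t$. For $k>0$, the function $e^{-iky\cdot\theta}\hat\varphi(k\theta)$ tends weakly to zero in $L^2(S^2)$ as $|y|\to\infty$. Dominated convergence gives $\|P\varphi_y\|\to0$.

Thus $\|\varphi*\psi(t)\|_\infty\to0$ for every mollifier $\varphi$. Interpolation with the $L^2$ bound gives $\|\varphi*\psi(t)\|_r\to0$. The $H^1$ bound makes $\|\psi-\varphi*\psi\|_r$ uniformly small when the mollifier is narrow. ∎

## 4. The limiting mass

From now on $Q\neq0$, so that $N>0$. Let $\nu_1\le\nu_2$ be the eigenvalues of $M(\lambda,0)$ for real $\lambda<m^2$, $\lambda\ne0$. Since $\partial_\lambda M\ge N/\lambda^2$, they increase strictly on each of $(-\infty,0)$ and $(0,m^2)$.

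On $(-\infty,0)$ they start from $-1$ and $0$, and both tend to $+\infty$. So $D=-\nu_1\nu_2$ has exactly one zero $E_0<0$. On $(0,m^2)$ both start from $-\infty$. Define

$$E_1=\sup\{\lambda\in(0,m^2):\nu_2<0\},\qquad E_2=\sup\{\lambda\in(0,m^2):\nu_1<0\},$$

$$\Sigma=[E_0,E_1]\cup[E_2,\infty).$$

Then $E_0<0<E_1\le E_2\le m^2$, and $D>0$ on $\mathbb R\setminus\Sigma$. The lower bound on $\partial_\lambda M$ also gives, for some $c_0>0$,

$$\Theta=-D\ge c_0\,|\lambda-E_0||\lambda-E_1||\lambda-E_2|\quad\text{on }\Sigma\cap(-\infty,m^2). \tag{4.1}$$

There are two regimes. If $E_1=E_2$, there is no gap, and I put $q_\Sigma=E_0$. If $E_1<E_2$, I put

$$q_\Sigma=E_0+E_1+E_2-2\mu,\qquad\mu(t)=E_2-(E_2-E_1)\operatorname{sn}^2\!\big(\sqrt{E_2-E_0}\;t\big). \tag{4.2}$$

The squared modulus of the Jacobi function is $(E_2-E_1)/(E_2-E_0)$. This $q_\Sigma$ is the one-gap Lamé potential. Let $T$ be its least period, and take $T=1$ when there is no gap. Finally, put

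$$S(z)=\sqrt{E_0-z}\quad\text{(no gap)},\qquad S(z)=\sqrt{E_0-z}\sqrt{E_1-z}\sqrt{E_2-z}\quad\text{(gap)}.$$

The function $S$ is real on $\mathbb R\setminus\Sigma$ and imaginary on $\Sigma$.

**C. Suppose $Q\ne0$ and $\Theta>0$ almost everywhere on $(m^2,\infty)$. As $t\to\infty$, the function $q(t+\cdot)$ approaches the set of translates of $q_\Sigma$, locally uniformly.**

The proof uses Remling's theorem [14]. Let $q$ be bounded, and let $\tilde q$ be a locally uniform limit of $q(t_n+\cdot)$ with $t_n\to\infty$. Then the Weyl functions of $\tilde q$ satisfy $\tilde w_-=\overline{\tilde w_+}$ almost everywhere on the set where $\operatorname{Im}w_+>0$. Moreover, the spectrum for $\tilde q$ is contained in that for $q$, and the Weyl functions converge locally uniformly in the upper half-plane.

The translates of $q$ are precompact, since $q$ is bounded and uniformly continuous. Off $\Sigma$, the matrix $G=M/(2d)$ is real and analytic, so the spectrum of $L$ lies in $\Sigma$. By (2.10) and (4.1), $\operatorname{Im}w_+>0$ almost everywhere on $\Sigma$.

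Hence, for any limit $\tilde q$, the Herglotz function $g=\tilde G_{11}$ is analytic off $\Sigma$ and imaginary on $\Sigma$. The rest is a standard argument [15]. The function $g$ is positive below $E_0$ and increasing in the gap, and it behaves as $1/(2\sqrt{-z})$ at $-\infty$. Its exponential Herglotz representation therefore gives

$$g=\frac1{2S}\quad\text{(no gap)},\qquad g=\frac{\mu(t)-z}{2S},\quad\mu(t)\in[E_1,E_2]\quad\text{(gap)}.$$

The relation $\det\tilde G=-\frac14$ reads $2g\ddot g-\dot g^2-4(\tilde q-z)g^2=-1$. Without a gap it gives $\tilde q=E_0$. With a gap, put $P(z)=-S^2=\prod_i(z-E_i)$. Comparing polynomials in $z$ gives

$$\tilde q=E_0+E_1+E_2-2\mu,\qquad\dot\mu^2=-4P(\mu),\qquad\ddot\mu=-2P'(\mu).$$

The solutions in $[E_1,E_2]$ are the translates of (4.2). ∎

In both regimes $\tilde G$ is a polynomial matrix divided by $S$. In the interior of $\Sigma$ one has $\tilde G=\frac i2F_{\tilde w_+}$.

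## 5. Scattering and the dispersion law

Assume the Szegő-type condition

$$\int_0^\infty\frac{\log^-\Theta(m^2+k^2)}{1+k^2}\,dk<\infty,\qquad\log^-x=\max(0,-\log x). \tag{5.1}$$

*All compactly supported finite-energy data with $Q\neq0$ satisfy (5.1).* For such data, $J/k$ is an entire function of $k$ of exponential type, bounded on the real axis. It is not identically zero, because $\int J\,d\lambda=\pi Q$. Its logarithmic integral therefore converges [16], and $\Theta\ge J^2$.

Charged Gaussian packets satisfy (5.1) too. For them $J$ is analytic in $k$, and (2.6) gives $\lambda D\to-1$ at infinity.

**D. Suppose $Q\neq0$ and (5.1) holds. Then there are a number $\tau$ and a finite-energy solution $\Psi^+$ of the linear equation**

$$\ddot\Psi^++A\Psi^+=q_\Sigma(t-\tau)\Psi^+ \tag{5.2}$$

**such that, as $t\to\infty$,**

$$|q(t)-q_\Sigma(t-\tau)|+\|\Psi-\Psi^+\|_{\mathbb C\oplus H^1}+\|\dot\Psi-\dot\Psi^+\|\to0.$$

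The proof compares the solution with a fixed linear wave once per period. Its second step is a variant of the convergence theorems of Máté–Nevai–Totik and Khrushchev [17, 18], proved here by the strict-convexity principle of [19]. The third and fourth steps follow the pattern of finite-gap Szegő asymptotics [20, 21].

*Step 1: choice of times.* Without a gap, take $q_*=E_0$ and $t_n=n$.

With a gap, choose a translate $q_*$ of $q_\Sigma$ for which $\mu(0)$ is the midpoint of the gap. At $z=\mu(0)$ its Weyl matrix $G_*$ has $G_{*11}=0$ and $G_{*12}=\pm\frac12$. Both signs occur, according to the sign of $\dot\mu(0)$. Choose $+\frac12$.

By C, there are times $t_n\to\infty$ such that

$$q(t_n+\cdot)\to q_*,\qquad t_{n+1}-t_n\to T. \tag{5.3}$$

To construct them, choose $t_{n+1}$ within $T/2$ of $t_n+T$ so as to cancel the phase of a translate of $q_*$ nearest to $q(t_n+T+\cdot)$. These corrections tend to zero.

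Write $w_n=w_+(\cdot,t_n)$, $G_n=G(\cdot,t_n)$ and $\rho_n=\rho(\cdot,t_n)$. Let $w_*(z,s)$ be the Weyl function of $q_*$ at $+\infty$, and put $w_*=w_*(\cdot,0)$ and $F_*=F_{w_*}$.

We have $G_n\to G_*$ locally uniformly off $\Sigma$. In the gap, $G_{n,11}$ is strictly increasing. For large $n$ it has exactly one zero there, and $G_{n,12}=+\frac12$ at that zero. Thus $w_n=(G_{n,12}-\frac12)/G_{n,11}$ has no pole in the gap. The same is true of $w_*$.

I discard finitely many $t_n$ whenever necessary. Let $U_n$ be the transfer matrix from $t_0$ to $t_n$.

*Step 2: $w_n\to w_*$ locally in measure on $\Sigma$.* Let $w_n^\sharp$ be the image of $w_*$ under $U_n^{-1}$. It is the Weyl function at $t_0$ of the potential that equals $q$ up to $t_n$ and $q_*(\cdot-t_n)$ afterwards. So $w_n^\sharp\to w_0$ in the upper half-plane.

The Cayley transforms $s_n=(w_n^\sharp-i)/(w_n^\sharp+i)$ are bounded by one. Their boundary values therefore converge weak-$*$ in $L^\infty$ to the transform $s$ of $w_0$.

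Put $X=\operatorname{Im}G_0$, which is nonzero almost everywhere on $\Sigma$. In the Cayley variable $\sigma$, the function $\Phi(\cdot\,;X)$ becomes

$$\phi_\lambda(\sigma)=\frac{\|x\|^2}{y},\qquad x=X^{1/2}\begin{pmatrix}i(1+\sigma)\\ \sigma-1\end{pmatrix},\qquad y=1-|\sigma|^2.$$

Along a line traversed at unit speed, its second derivative is

$$\frac{2\|x'-xy'/y\|^2}{y}+\frac{2\|x\|^2}{y^2}.$$

This is positive, since $x'\neq0$. So $\phi_\lambda$ is strictly convex.

Let $K$ be a compact subset of the interior of $\Sigma$. The spectral measures of $G_n$ converge vaguely to that of $G_*$, and $\operatorname{Im}G_*=F_*/2$. The invariance of $\Phi$ and (2.9) give

$$\limsup_n\int_K\phi_\lambda(s_n)\,d\lambda=\limsup_n\int_K\operatorname{tr}(F_*^{-1}\operatorname{Im}G_n)\,d\lambda\le|K|=\int_K\phi_\lambda(s)\,d\lambda.$$

Choose $K$ so that $\nabla\phi_\lambda(s(\lambda))$ is bounded on it. Such sets exhaust $\Sigma$ up to a null set. The nonnegative function

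$$\phi_\lambda(s_n)-\phi_\lambda(s)-\nabla\phi_\lambda(s)\cdot(s_n-s)$$

then tends to zero in $L^1(K)$. By strict convexity, $s_n\to s$ in measure on $K$. For real $\lambda$, $U_n$ acts as a hyperbolic isometry, and it sends the pair $(w_0,w_n^\sharp)$ to $(w_n,w_*)$. The claim follows.

*Step 3: convergence of logarithms.* On $\Sigma$ define the weight $W=1/|S|$ if there is a gap, and $W=1/((1+|\lambda|)|S|)$ if there is none. Then $W\in L^1\cap L^{3/2}$. I claim that

$$\log\operatorname{Im}w_n\to\log\operatorname{Im}w_*\quad\text{in }L^1(W\,d\lambda). \tag{5.4}$$

By Step 2, it suffices to prove uniform integrability.

The Herglotz representation bounds $|\operatorname{Im}w_\pm(\lambda,t_n)|/(1+\lambda^2)$ in $L^1(d\lambda)$, uniformly in $n$. The function $a(\cdot,t_n)$ is the Cauchy transform of a probability measure, so it is uniformly bounded in weak $L^1$. Hence each of $\log^+|\operatorname{Im}w_\pm|$ and $\log^+|a|$ is at most $\log(1+\lambda^2)$ plus a function bounded in $L^3(d\lambda)$. By Hölder's inequality, these families are uniformly integrable for $W\,d\lambda$.

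For the negative part, (2.10) gives

$$\log^-\operatorname{Im}w_n\le2\log^+|a|+\log^+|\operatorname{Im}w_-|+\log^-\Theta.$$

The last term is independent of $n$, and it is integrable by (4.1) and (5.1). This proves (5.4).

*Step 4: convergence of phases.* Define

$$iTp(z)=\int_0^Tw_*(z,s)\,ds,\qquad\ell_n(z)=\int_{t_0}^{t_n}w_+(z,s)\,ds-inTp(z),\qquad\delta_n=t_n-t_0-nT.$$

The quasi-momentum $p$ is real on $\Sigma$. By construction,

$$U_n\binom1{w_0}=e^{inTp+\ell_n}\binom1{w_n}. \tag{5.5}$$

Since $U_n$ is real and unimodular on the real axis, it follows that

$$\operatorname{Re}\ell_n=\tfrac12\log\frac{\operatorname{Im}w_0}{\operatorname{Im}w_n}\quad\text{on }\Sigma. \tag{5.6}$$

Next, $\ell_n$ is real on $\mathbb R\setminus\Sigma$. Below $E_0$ this is clear. In the gap, consider $\eta_n=\ell_{n+1}-\ell_n$. The function $e^{\eta_n}$ continues analytically across the gap. It is real and nonzero there, because $w_n$, $w_{n+1}$ and $w_*$ have no poles in the gap. So $\operatorname{Im}\eta_n$ is a constant multiple of $\pi$ on the gap.

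By (5.3), $\eta_n\to0$ in the upper half-plane, and $e^{\eta_n}\to1$ uniformly on a small disc centred in the gap. The multiple is therefore zero for large $n$. After discarding finitely many times, it is zero for all $n$.

To control the growth of $\ell_n$, consider the Herglotz function $H(z)=\int_{s_0}^{s_1}w_+\,ds$. Put $C=\mathcal E+2$ and $\zeta=\sqrt{z+C}$. The Riccati equation for $w_+$ can be written as

$$w_+=i\zeta+\frac{q+C}{w_++i\zeta}-\frac{d}{ds}\log(w_++i\zeta).$$

For $\operatorname{Re}z\ge1-C$ one has $\operatorname{Im}(w_++i\zeta)\ge1$. In that region, therefore,

$$\operatorname{Im}H=(s_1-s_0)\operatorname{Re}\sqrt z+O(1).$$

The function $H$ is real on $(-\infty,-\mathcal E)$, and $H+(s_1-s_0)\sqrt{-z}\to0$ as $z\to-\infty$. The Herglotz representation then shows that $H+(s_1-s_0)\sqrt{-z}$ has bounded imaginary part in the whole upper half-plane. The same argument applies to $w_*$.

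Thus $\ell_n+\delta_n\sqrt{-z}$ has bounded imaginary part and vanishes at $-\infty$. After a conformal map to the disc, it belongs to every Hardy space $H^r$ with $r<\infty$. So $\ell_n/S$ belongs to $H^r$ for $1<r<2$. It vanishes at $-\infty$, and the Schwarz formula gives

$$\frac{\ell_n(z)}{S(z)}=\frac1\pi\int_\Sigma\operatorname{Re}\ell_n(\lambda)\,\operatorname{Im}\frac1{S(\lambda)}\,\frac{d\lambda}{\lambda-z}. \tag{5.7}$$

Without a gap, $\delta_n=0$. With a gap, letting $z\to-\infty$ in (5.7) gives

$$\delta_n=-\frac1\pi\int_\Sigma\operatorname{Re}\ell_n\,\operatorname{Im}(1/S)\,d\lambda.$$

By (5.4) and (5.6), $\delta_n$ converges to a limit $\delta$. Kolmogorov's weak-type inequality, applied to (5.7), shows that $\ell_n$ converges locally in measure on $\Sigma$ to a function $\ell$.

For almost every $\lambda\in\Sigma$, define a real matrix $B(\lambda)$ by

$$B\binom1{w_0}=e^\ell\binom1{w_*}.$$

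Its determinant is one, by (5.6). Let $V$ be the transfer matrix of $q_*$ over one period, so that $V(1,w_*)^T=e^{iTp}(1,w_*)^T$. Equation (5.5) and its complex conjugate give

$$U_n-V^nB\to0\quad\text{locally in measure on }\Sigma. \tag{5.8}$$

*Step 5: no concentration of energy.* The matrices $M(\cdot,t_n)$ converge to $M_*=2dG_*$. Hence $\rho_n\,d\lambda$ converges weakly to a matrix measure $\sigma_*$ on $[m^2,\infty)$ of finite energy. The absolutely continuous part of $\sigma_*$ has density $\rho_*=(\operatorname{Re}d)F_*$. I claim that there is no singular part.

I use Poltoratski's theorem [22]. If $h$ is the Cauchy transform of a finite positive measure, then $s\,\mathbf 1_{\{|\operatorname{Re}h|>s\}}\,d\lambda$ converges weakly, as $s\to\infty$, to twice the singular part of that measure.

Let $I\subset(0,\infty)$ be a compact interval in the interior of $\Sigma$. On $I$ the matrix $G_*$ is bounded, and $|d|^2=|\det M(\cdot,0)|$. So

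$$\|M_*\|\le\mathrm{const}\cdot\|M(\cdot,0)\|\quad\text{on }I.$$

The measure $\rho(\lambda,0)\,d\lambda$ is absolutely continuous. The right side therefore exceeds $s$ only on a subset of $I$ of measure $o(1/s)$. By Poltoratski's theorem, $\sigma_*$ has no singular part in the interior of $I$.

It remains to exclude an atom at $m^2$ when $E_1<E_2=m^2$. As $\lambda\uparrow m^2$, the eigenvalue $\nu_1$ is negative and increasing, hence bounded. Also $\nu_2=o((m^2-\lambda)^{-1})$ and $G_*=O((m^2-\lambda)^{-1/2})$. Thus $M_*=o((m^2-\lambda)^{-1})$, and there is no atom.

*Step 6: the outgoing wave.* Let $\chi$ solve $\ddot\chi-\Delta\chi+m^2\chi=q_*\chi$. Its Fourier data at time zero are obtained by applying $B(\lambda)$ to the Fourier data of $\psi$ at time $t_0$.

Its density $\rho_n^+$ at time $nT$ satisfies $\Phi(w_*;\rho_n^+)=2\operatorname{Re}d$, by (2.9) and invariance. Hence

$$\rho_n^+\le2\rho_*. \tag{5.9}$$

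In particular, $\chi$ has finite energy.

Let $K=[m^2+\varepsilon,1/\varepsilon]$. By Step 2 and (2.9), $\operatorname{tr}(F_*^{-1}\rho_n)\to2\operatorname{Re}d$ in measure on $K$. By Step 5, the integrals over $K$ converge as well. Scheffé's lemma shows that the $\rho_n$ are uniformly integrable on $K$.

Together with (5.8) and (5.9), this shows that the part in $K$ of

$$(\psi,\dot\psi)(t_n)-(\chi,\dot\chi)(nT)$$

tends to zero in energy norm. The upper limit of the part outside $K$ tends to zero with $\varepsilon$. This follows from (2.7), (5.9) and the absence of an atom at $m^2$.

For the vacuum component, multiply $aw^2-2bw+c=0$ by $z$ and let $z\to0$. This shows that $\dot u/u=w_+(0,t)$ if $Q>0$, and that $\dot u/u$ is its conjugate if $Q<0$.

Since $z^2D\to-Q^2$ and $|u|$ is bounded below, the functions $w_n=(zb-zd)/(za)$ are analytic on a fixed disc about $0$ and converge uniformly there. So $\operatorname{Re}\ell_n$ converges in $C^1$ near $0$, and (5.7) shows that $\ell_n(0)$ converges. By (5.5), $(u,\dot u)(t_n)$ is asymptotic to the value at $nT$ of a Floquet solution of $\ddot u=q_*u$.

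Finally, $t_n-nT\to t_0+\delta$. Shift both limiting components by $t_0+\delta$ and call the result $\Psi^+$. It solves (5.2) for a suitable $\tau$, and (5.3) gives $q(t)-q_\Sigma(t-\tau)\to0$. Uniform continuity of $(\Psi,\dot\Psi)$ gives convergence in energy norm at the times $t_0+\delta+nT$. Duhamel's formula, on intervals of length $T$, extends it to all times. ∎

*The dispersion law.* Since $|u|$ is bounded below, $\Pi$ converges in energy norm to $\Pi^+=\psi^+/u^+$. Step 6 shows that $u^+$ is $e^{i\kappa t}$ times a periodic function, with $\kappa=\operatorname{sgn}(Q)\,p(0)$. The modes of $\Pi^+$ are therefore $e^{-i\omega_\pm t}$ times periodic functions, where

$$\boxed{\ \omega_\pm(k)=\kappa\pm p(m^2+k^2).\ } \tag{5.10}$$

The function $p$ is the time average of $\operatorname{Im}w_*=1/(2\operatorname{Im}G_{*11})$. Without a gap this gives

$$\omega_\pm(k)=\kappa\pm\sqrt{k^2+m^2+\kappa^2},\qquad\kappa^2=-E_0. \tag{5.11}$$

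With a gap it gives, in the interior of $\Sigma$,

$$p(\lambda)=\frac{|S(\lambda)|}{T}\int_0^T\frac{ds}{|\lambda-\mu(s)|}.$$

The outgoing spectra are explicit too. Let $f$ be the Floquet solution that equals $e^{ipt}$ times a periodic function, normalized by $\operatorname{Im}(\bar f\dot f)=1$. Write $\hat\psi^+=\alpha\bar f+\beta f$, so that $\alpha$ and $\beta$ are the particle and antiparticle amplitudes. Equation (2.9) fixes the sum of their intensities, and conservation of $J$ fixes the difference:

$$\pi k\int_{S^2}|\alpha|^2d\theta=\operatorname{Re}d+J,\qquad\pi k\int_{S^2}|\beta|^2d\theta=\operatorname{Re}d-J,$$

where

$$\operatorname{Re}d=\sqrt{\tfrac12(|D|+\operatorname{Re}D)}.$$

Time reversal preserves $D$ and $\Theta$. So the solution also scatters as $t\to-\infty$, with the same dispersion law and the same spectra.

*Dependence on the curvature.* Restore $R$, and fix compactly supported data $\Pi,\dot\Pi$ with $\operatorname{Im}\langle\dot\Pi,\Pi\rangle\ne0$. In the rescaled variables $\mathcal E=O(R^{-2})$, so $|u|^2=1+O(R^{-2})$ at all times. The nonlinear term of (1.1) is then $O(R^{-2})$ in $L^2$. By Duhamel's formula, the solution differs from the free one by $O(|t|/R^2)$ in energy norm.

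Compactly supported $L^2$ functions on $\mathbb R^3$ lie in the domain of $(-\Delta)^{-1/2}$. Hence

$$M(m^2-0)=-\operatorname{diag}(m^{-2},1)+O(R^{-2})<0,$$

and there is no gap for large $R$. In (5.11) one then has

$$\kappa=\frac{Q}{|u^+|^2}=\frac{\operatorname{Im}\langle\dot\Pi,\Pi\rangle}{R^2}+O(R^{-4}).$$

The curvature therefore splits the particle and antiparticle frequencies by $2\kappa$ and raises the squared mass by $\kappa^2$.

The oscillating regime nevertheless occurs for every $R$. Take $\Pi$ with compact support and $\dot\Pi=-i\omega\Pi$ at $t=0$, with $\omega$ real and nonzero. Then $Q\ne0$, $b=0$ and $D=-ac$. The function $a$ has a zero $z_*\in(0,m^2)$ exactly when

$$m^2\,\|(-\Delta)^{-1/2}\Pi\|^2>R^2. \tag{5.12}$$

With $r=\|\Pi\|^2/(R^2+\|\Pi\|^2)$, one finds

$$c(z_*)=-1+\frac{\omega^2(1-r)(1-2r)}{z_*}.$$

The point $z_*$ does not depend on $\omega$. So, for all but at most one value of $\omega^2$, the function $D$ changes sign at $z_*$ and the gap is open. Dilating a packet by a factor $\varrho$ at fixed norm multiplies the left side of (5.12) by $\varrho^2$. Thus sufficiently wide packets of arbitrarily small norm make the effective mass oscillate forever, although the field itself disperses.

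These results have limits. For neutral data only A and B are asserted, and no rates of convergence are obtained. Equation (1.1) uses a scalar product at fixed time, so it is not Lorentz invariant, and nothing here answers Gisin's objection. Within this model, the curvature of the state space binds no droplets, and it changes the dispersion of charged waves according to (5.10).
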